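\documentclass[a4paper,11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fh}{\hat f}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Monotone density estimation and deceptive functions
\footnotetext{\emph{Mathematics subject classification 2020.} 62G07 (Primary); 62G15, 62G20, 68Q32 (Secondary)}}
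\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An estimator is monotone if its risk never increases with the sample size. In classification, monotone rules can be universally consistent. We consider the same problem for density estimation in total variation, and obtain the opposite answer: for any universally consistent estimator, there is a continuous density at which the risk nearly doubles infinitely often. The factor two is sharp.

For general integral losses, we identify the best possible factor as the constant in a martingale inequality. It follows that monotone consistent estimators exist precisely when the loss is a Bregman divergence.

We then ask whether a monotone estimator can attain the minimax rate in total variation over a range of H\"older exponents $[\smin,\smax]$. We show that it can if $\smax<4\smin$, and cannot if $\smax>4\smin$. The restriction disappears when the rate is required only for self-similar densities.
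\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X_1,X_2,\dots$ be independent observations from an unknown density $f$ on $[0,1]$, and let $\fh_n$ be an estimate based on the first $n$ of them. The usual assumption-free measure of its accuracy is the total variation, or $L^1$, risk
\[R_n(f)\coloneqq\E_f\norm{\fh_n-f}_1.\]
Histograms and kernel estimates can be made \emph{universally consistent}, meaning that $R_n(f)\to0$ for every density $f$ \citep{DG85}.

Consistency does not tell us that collecting more data will help. For that, we would like the estimator to be \emph{monotone},
\[R_{n+1}(f)\le R_n(f)\qquad\text{for all $n$ and $f$.}\]
By Jensen's inequality, a histogram with fixed bins is monotone, but it is not consistent. To make it consistent we must refine the bins, and a refinement may increase the risk. Can any estimator have both properties?

This question was raised for classification by \citet[Problem 6.16]{DGL96}, who conjectured that the answer was no. \citet{VML19} posed monotonicity as an open problem for learning in general, and \citet{LVM19} showed that empirical risk minimisers can violate it in classification, regression and density estimation. The conjecture for classification was disproved by \citet{Pestov22}, and \citet{BDKMMS22} then showed that any classifier can be made monotone at little cost. For other losses, \citet{Mhammedi21} obtained monotonicity with high probability, and \citet{SY25} proved it for some parametric maximum likelihood estimators, under Kullback--Leibler loss.

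In these results, the loss is the expectation of an observable score, so two candidates can be compared on fresh data. Total variation is not of this form. From data, one can compete with the better of two given densities only up to a factor of three, or two if other outputs are allowed \citep{Yatracos85,CDSS14,BKM19}. These bounds concern candidates chosen by an adversary, however, whereas an estimator may choose its own sequence of estimates, and converge as slowly as it likes. To our knowledge, the existence of a monotone, universally consistent density estimator has remained open.

We will show that there is no such estimator. Indeed, any universally consistent estimator has a continuous density $f$ for which, given $c<2$,
\begin{equation}
\label{eq:doubling}
R_m(f)>cR_n(f)\qquad\text{for arbitrarily large $n$, and some $m>n$.}
\end{equation}
We will also construct a universally consistent estimator with $R_m(f)\le2R_n(f)$ for all $m\ge n$ and all $f$, so the constant cannot be improved.

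Our approach comes from the work of \citet{Bull11} on confidence bands. There, the obstacle to inference is a \emph{deceptive} function, whose fine-scale features are invisible at the current sample size. By placing such features at a sparse sequence of scales, each too small to affect the previous ones, Bull builds a single function which misleads a given procedure infinitely often. We will use deceptions in pairs. The first makes the estimator report a density $g_0$ at time $n$, and then move to a density $g_1$ at time $m$. The second, still invisible at time $m$, places the truth twice as far from $g_1$ as from $g_0$.

The values of these three densities form a martingale, and this lets us treat general integral losses. We will show that the best factor in \eqref{eq:doubling} is the constant in an inequality for two-step martingales. The constant equals one exactly for Bregman divergences. Thus, for bounded densities, monotone consistent estimation is possible under the loss $\norm{\fh_n-f}_p^p$ only when $p=2$. It is also impossible under squared Hellinger loss.

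One might hope to avoid the problem by assuming $f$ is smooth. If the smoothness is unknown, though, we would also like the estimator to adapt to it, and the conflict returns. Honest confidence balls in $L^2$ can adapt to smoothness only within a factor of two \citep{RvdV06,BN13}. We will show that for monotone estimators, the critical factor is four. Over wider ranges, we can keep monotonicity on the whole model, and attain the adaptive rate for those densities which are self-similar in the sense of \citet{Bull11}.

Our estimators are designed to locate these limits, rather than for practical use. They are randomised, and most of them add some error deliberately. Our negative results apply to all estimators, randomised or not.

Section~\ref{sec:losses} introduces the martingale constant, and Section~\ref{sec:results} contains the main theorems. The proofs occupy Appendices~\ref{app:losses}--\ref{app:negative}.

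\section{Losses and martingales}
\label{sec:losses}

Fix a closed interval $I\subseteq[0,\infty)$ with $1$ in its interior, and let $\F$ be the set of densities on $[0,1]$ taking values in $I$. It is a complete metric space under the $L^1$ distance. We measure the error of an estimate $q$ by
\[L(q,f)\coloneqq\int_0^1\ell(q(x),f(x))\,dx,\]
under the following standing assumption.

\begin{assumption}
\label{ass:loss}
The function $\ell:I^2\to[0,\infty)$ is continuous, and vanishes exactly on the diagonal. Furthermore, either:
\begin{enumerate}
\item[(i)] $I$ is compact; or
\item[(ii)] $I=[0,\infty)$, and $\ell(u,v)$ is $\abs{u-v}$ or $(\sqrt u-\sqrt v)^2$.
\end{enumerate}
\end{assumption}

Case (ii) gives total variation and squared Hellinger loss, over all densities. An \emph{estimator} is a sequence of $\F$-valued statistics $\fh_n$, depending on $X_1,\dots,X_n$, and possibly on independent randomisation. Its risk is $R_n(f)\coloneqq\E_fL(\fh_n,f)$, and it is \emph{consistent} if $R_n(f)\to0$ for all $f\in\F$. For $c\ge1$, we call it \emph{$c$-monotone at $f$} if
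\[R_m(f)\le cR_n(f)\qquad\text{for all }m\ge n\ge1,\]
and \emph{eventually} $c$-monotone at $f$ if this holds for all $m\ge n\ge n_0(f)$. When $c=1$, we omit it.

Now consider martingales $(Y_0,Y_1,Y_2)$ taking finitely many values in $I$, with $Y_0$ constant and $Y_2$ non-constant. Taking the supremum over all of these, set
\[\kappa\coloneqq\sup\frac{\E\,\ell(Y_1,Y_2)}{\E\,\ell(Y_0,Y_2)}.\]
We may think of $Y_2$ as the value of a density at a random point, and of $Y_0$ and $Y_1$ as its averages at a coarse and a fine scale. Then $\kappa$ measures how much worse the fine average can be. The choice $Y_1=Y_0$ shows that $\kappa\in[1,\infty]$.

\begin{proposition}
\label{prop:values}
In case (ii) of Assumption~\ref{ass:loss}, $\kappa=2$. If $\ell(u,v)=\abs{u-v}^p$, $p\ge1$, then
\begin{equation}
\label{eq:centring}
\kappa=\sup_Z\frac{\E\abs{Z-\E Z}^p}{\E\abs Z^p},
\end{equation}
where $Z$ ranges over non-constant random variables with finitely many values.
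\end{proposition}

For $p>1$, the supremum in \eqref{eq:centring} is known to equal
\[\max_{0<\alpha<1}\big(\alpha^{p-1}+(1-\alpha)^{p-1}\big)\big(\alpha^{1/(p-1)}+(1-\alpha)^{1/(p-1)}\big)^{p-1}\]
\citep{Franchetti90,Mori09}, although we will not need this formula.

We say $\ell$ is a \emph{Bregman divergence} if
\[\ell(u,v)=\phi(v)-\phi(u)-\phi'(u)(v-u),\]
for a strictly convex $\phi\in C^1(I)$. Examples are squared error, and, when $0\notin I$, the Kullback--Leibler divergence. Under regularity conditions, these are the losses for which the mean is the best prediction \citep{Savage71,BGW05}. The condition $\kappa=1$ is formally weaker, as it compares only one conditional mean with another, but it leads to the same class.

\begin{proposition}
\label{prop:bregman}
We have $\kappa=1$ if and only if $\ell$ is a Bregman divergence.
\end{proposition}

\section{Monotonicity and adaptation}
\label{sec:results}

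Our first result shows that a consistent estimator need not let its risk grow by much more than the factor $\kappa$.

\begin{theorem}
\label{thm:upper}
For any $c>\kappa$, there is a consistent estimator which is $c$-monotone at every $f\in\F$. In case (ii) of Assumption~\ref{ass:loss}, or if $\ell$ is a Bregman divergence, we may take $c=\kappa$.
\end{theorem}

No smaller factor is possible, even if we may wait for a time depending on $f$.

\begin{theorem}
\label{thm:lower}
Let $\fh_n$ be a consistent estimator. For all $f$ outside a meagre subset of $\F$, it is not eventually $c$-monotone at $f$ for any $c\in[1,\kappa)$. If $\ell(u,v)=\abs{u-v}^p$, the same holds within the continuous members of $\F$, under the supremum norm.
\end{theorem}

By Baire's theorem, such densities $f$ exist, and we obtain \eqref{eq:doubling}. Together with Proposition~\ref{prop:bregman}, the two theorems answer our question for every loss we have considered.

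\begin{corollary}
There is a consistent estimator which is monotone at every $f\in\F$ if and only if $\ell$ is a Bregman divergence. Under total variation or squared Hellinger loss, a universally consistent estimator can be $c$-monotone at every density if and only if $c\ge2$.
\end{corollary}

The second statement holds also for densities on $\mathbb R^d$. Both losses are preserved by a Borel isomorphism carrying the standard Gaussian measure to Lebesgue measure on $[0,1]$.

We turn next to smooth densities. For the rest of this section, the loss is total variation, and estimates may be arbitrary densities. Fix $0<\smin\le\smax$, and an orthonormal basis of $L^2([0,1])$ consisting of continuous, compactly supported wavelets with $d>\smax$ vanishing moments \citep{CDV93}. We count the scaling functions as part of the coarsest level $j_0\ge1$. Writing $\beta_{j,i}$ for the coefficients of $f$ at level $j$, define the H\"older--Zygmund norm
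\[\norm f_{C^s}\coloneqq\sup_{j\ge j_0,\,i}2^{j(s+1/2)}\abs{\beta_{j,i}}.\]
Let $\G$ be the set of densities with values in $[\frac12,\frac32]$, and set
\[C^s(M)\coloneqq\{f\in\G:\norm f_{C^s}\le M\},\qquad C^s\coloneqq\bigcup_{M>0}C^s(M).\]
The minimax rate for smoothness $s$ is $r_n(s)\coloneqq n^{-s/(2s+1)}$.

\begin{theorem}
\label{thm:adapt}
Suppose $\smax<4\smin$, and fix $M_0>0$. There is an estimator which:
\begin{enumerate}
\item[(i)] is monotone at every $f\in C^{\smin}(M_0)$, and eventually monotone at every $f\in C^{\smin}$; and
\item[(ii)] for every $s\in[\smin,\smax]$ and $M>0$, satisfies
\[\sup_{f\in C^s(M)}R_n(f)=O(r_n(s)).\]
\end{enumerate}
\end{theorem}

Beyond this range, adaptation forces the full factor of two. This is so even if the constants in the rates may depend arbitrarily on $f$.

\begin{theorem}
\label{thm:no-adapt}
Suppose $\smax>4\smin$, and let an estimator satisfy $R_n(f)=O(r_n(s))$ for each $s\in[\smin,\smax]$ and $f\in C^s$. Then there is an $f\in C^{\smin}$ at which it is not eventually $c$-monotone for any $c<2$. We may take $f$ arbitrarily close to the uniform density in $C^{\smin}$ norm.
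\end{theorem}

The number four comes from the two deceptions. A perturbation can be both undetectable, and larger than the error permitted at smoothness $s$, when its own smoothness is below $s/2$. We need room to do this twice. Our results do not decide the boundary case $\smax=4\smin$.

Lastly, we can recover adaptation over any range by giving up the optimal rate at deceptive densities. Fix $\varepsilon\in(0,1)$ and $\rho\in\mathbb N$. Following \citet{Bull11}, call $f\in C^s(M)$ \emph{self-similar} if, for each $j\ge j_0$, there are $l\in[j,\rho j]$ and $i$ with
\begin{equation}
\label{eq:large}
\abs{\beta_{l,i}}\ge\varepsilon M2^{-l(s+1/2)}.
\end{equation}
Write $C^s_0(M)$ for the set of these densities.

\begin{theorem}
\label{thm:self-similar}
For any $0<\smin\le\smax$ and $M_0>0$, there is an estimator satisfying part (i) of Theorem~\ref{thm:adapt}, and part (ii) with $C_0^s(M)$ in place of $C^s(M)$.
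\end{theorem}

Self-similarity is needed here only for the rate. If it fails, the estimator remains monotone.

\appendix

\section{Results on losses}
\label{app:losses}

We first evaluate the martingale constant.

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Let $\ell(u,v)=\abs{u-v}^p$. Conditioning on $Y_1$, and taking $Z=Y_2-Y_0$, shows that $\kappa$ is at most the supremum in \eqref{eq:centring}. Conversely, given $Z$, let $S$ be an independent random sign. For small $\delta>0$, the martingale $(1,\,1+\delta S\,\E Z,\,1+\delta SZ)$ takes values in $I$, and attains the ratio given by $Z$. When $p=1$, the ratio is at most $2$ by the triangle inequality, and equals $2(1-\alpha)$ when $Z$ is Bernoulli with mean $\alpha$.

Now consider Hellinger loss. If $Y\ge0$ has mean $y$, then for any $u\ge0$,
\[\E(\sqrt y-\sqrt Y)^2=2\sqrt y\,(\sqrt y-\E\sqrt Y)\le2\Var\sqrt Y\le2\E(\sqrt u-\sqrt Y)^2.\]
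Conditioning on $Y_1$ gives $\kappa\le2$. For the converse, fix $t>1$, and let $Y_0=1$. With probability $\alpha<1/t$, let $Y_1=t$, and then let $Y_2=t^2$ with probability $1/t$, and $Y_2=0$ otherwise. With probability $1-\alpha$, let $Y_1=Y_2=(1-\alpha t)/(1-\alpha)$. As $\alpha\to0$, the ratio is
\[\frac{2\alpha(t-\sqrt t)}{\alpha(t-1)+O(\alpha^2)}\to\frac{2\sqrt t}{\sqrt t+1},\]
and we let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bregman}]
For a Bregman divergence, $\E\,\ell(Y_i,Y_2)=\E\phi(Y_2)-\E\phi(Y_i)$, so $\kappa=1$ by Jensen's inequality.

Conversely, suppose $\kappa=1$. For a finitely supported law $\mu$ on $I$, with mean $u$, set $V(\mu)\coloneqq\int\ell(u,v)\,d\mu(v)$. A mixture of such laws defines a martingale, in which $Y_1$ is the mean of the chosen component. The bound $\kappa\le1$ therefore says that $V$ is concave.

Fix three distinct points of $I$, and a non-zero signed measure $\nu$ on them which annihilates affine functions. We will show that
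\[D(u)\coloneqq\int\ell(u,v)\,d\nu(v)\]
is constant. Let $I'$ be a compact interval in the interior of $I$, and choose $x,y\in I$ with $I'\subset(x,y)$. For $u\in I'$, let $\mu_u$ place a fixed small mass on each of our three points, and divide the rest between $x$ and $y$ so as to have mean $u$. Then $\mu_u$ is affine in $u$, so $A(u)\coloneqq V(\mu_u)$ is concave.

After rescaling $\nu$, the measures $\mu_u\pm\nu$ are also laws with mean $u$, and $V(\mu_u\pm\nu)=A(u)\pm D(u)$. As $\mu_u$ is the midpoint of $\mu_{u+h}\pm\nu$ and $\mu_{u-h}\mp\nu$,
\begin{align*}
\abs{D(u+h)-D(u-h)}&\le2A(u)-A(u+h)-A(u-h)\\
&\le h\big(A'_+(u-h)-A'_+(u+h)\big),
\end{align*}
where $A'_+$ is the right derivative. Given $u_0<u_1$ in the interior of $I'$, divide $[u_0,u_1]$ into intervals of length $2h$. Summing,
\[\abs{D(u_1)-D(u_0)}\le h\big(A'_+(u_0)-A'_+(u_1)\big),\]
which tends to zero with $h$. By continuity, $D$ is constant on $I$.

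As the three points were arbitrary, $\ell(u,v)-\ell(1,v)$ is affine in $v$. Set $\phi\coloneqq\ell(1,\cdot)$. Since $\ell(u,u)=0$, we obtain
\[\ell(u,v)=\phi(v)-\phi(u)-\psi(u)(v-u),\]
for a continuous function $\psi$. Positivity off the diagonal shows that $\phi$ is strictly convex, with subgradient $\psi$. As $\psi$ is continuous, $\psi=\phi'$.
\end{proof}

We will also need some basic properties of $L$. Let $\Pi_kf$ be the function obtained by averaging $f$ over each dyadic interval of length $2^{-k}$, and recall that $\Pi_kf\to f$ in $L^1$.

\begin{lemma}
\label{lem:loss}
The loss $L$ is bounded on $\F^2$. There is a concave non-decreasing function $\omega$, with $\omega(0+)=0$, for which
\begin{align*}
\abs{L(q,f)-L(q',f')}&\le\omega(\norm{q-q'}_1+\norm{f-f'}_1),\\
\norm{q-f}_1&\le\omega(L(q,f)).
\end{align*}
If $\kappa<\infty$, then also $L(\Pi_jf,f)\le\kappa L(\Pi_kf,f)$ for all $j\ge k$ and $f\in\F$.
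\end{lemma}

\begin{proof}
If $I$ is compact, then $\ell$ is bounded, and for each $\eta>0$ there is a $C_\eta$ with
\begin{align*}
\abs{\ell(u,v)-\ell(u',v')}&\le\eta+C_\eta(\abs{u-u'}+\abs{v-v'}),\\
\abs{u-v}&\le\eta+C_\eta\ell(u,v).
\end{align*}
We take $\omega(x)=\inf_\eta(\eta+C_\eta x)$. In case (ii), $L\le2$. We take $\omega(x)=x$ for total variation. For Hellinger loss, $L(q,f)=2-2\int\sqrt{qf}$, and Cauchy--Schwarz allows $\omega(x)=3\sqrt x$.

When $f$ is a dyadic step function, the last claim is the definition of $\kappa$, applied to $(\Pi_kf,\Pi_jf,f)$ on each dyadic interval of length $2^{-k}$. The general case follows by continuity.
\end{proof}

\section{Constructing monotone estimators}
\label{app:construction}

We will use three constructions. The first is a slowly refined histogram, which is occasionally replaced by a deliberately poor estimate, or \emph{decoy}. By using the decoy less often as $n$ grows, we pay for the sampling error of later histograms.

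If $I$ is compact, let the decoy $Q$ be one of two fixed, distinct members of $\F$, chosen by a fair coin. If $I=[0,\infty)$, let $Q$ be the uniform density on a dyadic interval of length $1/16$, chosen uniformly at random. Fix $\tau\in(0,1)$, set $\tau_k\coloneqq\tau^{k+1}$, and choose integers $1=n_0<n_1<\dots$ with
\[\omega\big((2^k/n_k)^{1/2}\big)\le\tau_{k+1},\qquad k\ge1.\]
Form the histogram of $X_1,\dots,X_{n_k}$ on $2^k$ equal bins, and let $\hat h_k$ be its $L^2$ projection onto the members of $\F$ which are constant on these bins. For $n_k\le n<n_{k+1}$, set
\begin{equation}
\label{eq:first}
\fh_n\coloneqq\begin{cases}Q,&\text{with probability }\tau_k,\\ \hat h_k,&\text{otherwise.}\end{cases}
\end{equation}

The second construction is for Bregman divergences. Given measurable scores $S_1,S_2,\dots$ with values in $[0,1]$, define weights by $w_{0,i}\coloneqq2^{-i}$, and
\begin{equation}
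\label{eq:second}
w_{n,i}\coloneqq w_{n-1,i}\Big(1+\eta_n\Big(\sum_jw_{n-1,j}S_j(X_n)-S_i(X_n)\Big)\Big),
\end{equation}
where $\eta_n\coloneqq1/(2\sqrt n)$. The weights remain positive, and sum to one. This is a linear reinforcement scheme, whose monotonicity is familiar from the theory of learning automata \citep{LT73,BMS04}.

The third construction is for Theorems~\ref{thm:adapt} and~\ref{thm:self-similar}. As in \citet{Pestov22} and \citet{BDKMMS22}, we keep our current estimate until it is safe to replace it. Here there are two reasons a replacement can be safe. A confidence ball may show that the new estimate is better, or we may reduce the probability of a decoy by enough to cover any harm.

We work in stages. At stage $k$, set $n=2^k$. For $j_0\le j\le k$, let $P_j$ be the projection onto the wavelet levels up to $j$, and $\tilde f_j$ the empirical version of $P_jf$, computed from $X_1,\dots,X_n$. Let $q_j$ be the $L^2$ projection of $\tilde f_j$ onto $\G$. For $f\in C^s(M)$, $s\ge\smin$, and a fixed constant $C_0$,
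\begin{equation}
\label{eq:basic}
\begin{gathered}
\norm{q_j-f}_1\le\norm{\tilde f_j-f}_2,\qquad\norm{f-P_jf}_2\le C_0M2^{-js},\\
\E_f\norm{\tilde f_j-P_jf}_2^2\lesssim2^j/n.
\end{gathered}
\end{equation}

For $j\le J\le2k$, we estimate $T_{j,J}\coloneqq\norm{\tilde f_j-P_Jf}_2^2$ by the method of \citet{RvdV06}. From $X_{n+1},\dots,X_{2n}$, form $k^2$ disjoint blocks of size $m\coloneqq\lfloor n/k^2\rfloor$. In each block, compute
\[\frac1{m(m-1)}\sum_{i\ne i'}\sum_e\big(e(X_i)-\langle e,\tilde f_j\rangle\big)\big(e(X_{i'})-\langle e,\tilde f_j\rangle\big),\]
where $e$ ranges over the basis functions of level at most $J$. Let $U_{j,J}$ be a median of these values, and set
\begin{align*}
Z_{j,J}&\coloneqq\big(2U_{j,J}^++k^32^{J/2}/n\big)^{1/2},\\
Z_j(t)&\coloneqq Z_{j,\,\max(j,\lceil2k/(4t+1)\rceil)}.
\end{align*}

We attach two radii to each $q_j$. The \emph{guaranteed} radius is $G_j\coloneqq Z_j(\smin)$. The \emph{optimistic} radius $H_j$ will be valid only for some $f$. For Theorem~\ref{thm:adapt}, fix $s^*\ge\smin$ with $\smax/2<s^*<2\smin$, and set
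\[H_j\coloneqq Z_j(s^*).\]
For Theorem~\ref{thm:self-similar}, let $\alpha\coloneqq1/(8\smax+4)$. Call a pair $(s',M')\in[\smin,\smax]\times(0,\infty)$ \emph{plausible} if, for some $f'\in C_0^{s'}(M')$, every coefficient of $f'-\tilde f_k$ at levels up to $\alpha k$ is less than $n^{-1/4}$ in size. Then set
\[H_j\coloneqq Z_{j,j}+C_0B_j,\qquad B_j\coloneqq\sup\{M'2^{-js'}:(s',M')\text{ plausible}\},\]
with $\sup\emptyset=0$. In either case, $H_j\ge2^{-k/2}$.

The estimator keeps a state $(q,\sigma)\in\G\times(0,\frac12]$, which at some initial stage $k_0$ is $(1,\frac12)$. At each stage $k>k_0$, we consider the candidates $(q_j,\sigma_j)$, $\sigma_j\coloneqq4H_j$, in the order $j=j_0,\dots,k$. A candidate replaces the current state if
\begin{equation}
\label{eq:accept}
\sigma_j\le\tfrac12\qquad\text{and}\qquad\min(D,\,2G_j-D)+2\sigma_j\le\sigma/2,
\end{equation}
where $D\coloneqq\norm{q_j-q}_1$. For sample sizes in $[2^{k+1},2^{k+2})$, we take the state at the end of stage $k$, and output $q$ with probability $(1-2^{-k})(1-\sigma)$. Otherwise we output the decoy $8\cdot1_{[0,1/8]}$. For sample sizes below $2^{k_0+1}$, we use the same output as for stage $k_0$.

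\section{Constructive results}
\label{app:constructive}

We start with the weights \eqref{eq:second}. The logarithmic bound in the following proof is that of \citet{CMS07}.

\begin{lemma}
\label{lem:weights}
Let $a_i\coloneqq\E S_i(X_1)$ and $A_n\coloneqq\E\sum_iw_{n,i}a_i$. Then $A_n$ is non-increasing, and tends to $\inf_ia_i$.
\end{lemma}

\begin{proof}
As $X_n$ is independent of $w_{n-1}$,
\[A_n-A_{n-1}=\eta_n\,\E\Big[\Big(\sum_iw_{n-1,i}a_i\Big)^2-\sum_iw_{n-1,i}a_i^2\Big]\le0.\]
Using $\log(1+x)\ge x-x^2$ for $\abs x\le\frac12$, we also have
\[0\ge\E\log w_{n,i}\ge-i\log2+\sum_{t=1}^n\eta_t(A_{t-1}-a_i)-\sum_{t=1}^n\eta_t^2.\]
Since $A_{t-1}\ge A_n$, this gives $A_n-a_i\lesssim(i+\log n)/\sqrt n$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider the estimator \eqref{eq:first}. Write $\bar R_k$ for its risk when $n_k\le n<n_{k+1}$, and set $L_k\coloneqq L(\Pi_kf,f)$, $b\coloneqq\E L(Q,f)$ and $B\coloneqq\sup L$.

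We have $b\ge b_0$, for a constant $b_0>0$ not depending on $f$. For compact $I$, this follows from Lemma~\ref{lem:loss}, as $f$ cannot be close to both values of $Q$. In case (ii) we may take $b_0=\frac32$. Indeed, if $p_1,\dots,p_{16}$ are the probabilities of the sixteen intervals under $f$,
\[\E\int\sqrt{Qf}\le\frac1{16}\sum_i\sqrt{p_i}\le\frac14,\]
and $\abs{u-v}\ge(\sqrt u-\sqrt v)^2$.

Now $\hat h_0=\Pi_0f$, and $\E\norm{\hat h_k-\Pi_kf}_2^2\le2^k/n_k$. By Lemma~\ref{lem:loss} and Jensen's inequality,
\begin{equation}
\label{eq:stage-risk}
\abs{\bar R_k-(1-\tau_k)L_k-\tau_kb}\le\tau\tau_k.
\end{equation}
As $L_k\to0$, the estimator is consistent. For $j>k$, we further obtain
\[\bar R_j\le\kappa L_k+(B+1)\tau\tau_k,\qquad\bar R_k\ge(1-\tau)L_k+(b_0-\tau)\tau_k.\]
Given $c>\kappa$, choose $\tau$ so that $c(1-\tau)\ge\kappa$ and $(B+2)\tau\le b_0$. Then $\bar R_j\le c\bar R_k$.

In case (ii), $\kappa=2$ and $B\le2$; take $\tau=1/10$. If $L_k\le\frac54$, then \eqref{eq:stage-risk} gives $\bar R_k\ge L_k+\frac3{20}\tau_k$, while $\bar R_j\le2L_k+\frac3{10}\tau_k$. If $L_k>\frac54$, it gives $\bar R_k\ge1$, while $\bar R_j\le2$. In both cases, $\bar R_j\le2\bar R_k$.

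Finally, let $\ell$ be a Bregman divergence, so $I$ is compact. The score
\[S(q,x)\coloneqq\int\big(q\phi'(q)-\phi(q)\big)-\phi'(q(x))\]
is bounded, and $\E_fS(q,X_1)=L(q,f)-\int\phi(f)$. Take a sequence $q_i$ dense in $\F$, and apply \eqref{eq:second} to the scores $S(q_i,\cdot)$, after a common increasing affine map into $[0,1]$. Let $\fh_n=q_i$ with probability $w_{n,i}$. By Lemma~\ref{lem:weights}, $R_n(f)$ decreases to $\inf_iL(q_i,f)=0$.
\end{proof}

For total variation over all densities, the randomisation can be removed. With $\tau=1/10$, each step of \eqref{eq:first} needs only a uniform variable on a finite set. We may use the position of the smallest among finitely many further observations, delaying the step until these arrive. Before the first step, we output the uniform density on the half of $[0,1]$ not containing $X_1$. If the halves have probabilities $p$ and $1-p$, its risk is at least $2p^2+2(1-p)^2\ge1$, so the estimator remains $2$-monotone.

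To analyse the third construction, we must control its radii. Part (iii) below is the argument by which \citet{Bull11} estimates the smoothness of a self-similar function.

\begin{lemma}
\label{lem:radii}
For $f\in\G$ there are events $E_k$, with $\P_f(E_k^c)\le e^{-k^2/9}$ for large $k$, on which the following hold for all $j_0\le j\le k$:
\begin{enumerate}
\item[(i)] $T_{j,J}\le Z_{j,J}^2\le3\norm{\tilde f_j-f}_2^2+2k^32^{J/2}/n$, for $j\le J\le2k$;
\item[(ii)] if $f\in C^t(M)$, $t\ge\smin$, then $\norm{q_j-f}_1\le Z_j(t)$; and
\item[(iii)] if $f\in C_0^s(M)$, $s\in[\smin,\smax]$, then $\norm{q_j-f}_1\le Z_{j,j}+C_0B_j$, and $B_j\lesssim M2^{-js}$.
\end{enumerate}
Here $k$ must exceed a threshold which depends on $f$ only through $M$.
\end{lemma}

\begin{proof}
Condition on $X_1,\dots,X_n$. The vector $(e(X_i))_e$ has dimension $O(2^J)$, and as $f\le\frac32$, its covariance has operator norm at most $\frac32$. By Hoeffding's decomposition, each block statistic thus has mean $T_{j,J}$, and variance $O(T_{j,J}/m+2^J/m^2)$. By Chebyshev's inequality, with probability at least $\frac34$ it lies within
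\[T_{j,J}/2+Ck^22^{J/2}/n\]
of its mean, for a fixed $C$. By Hoeffding's inequality, the median does so with probability at least $1-e^{-k^2/8}$.

Let $E_k$ be the event that this holds for all $O(k^2)$ pairs $(j,J)$, and that every coefficient of $\tilde f_k-f$ at levels up to $\alpha k$ is less than $n^{-1/4}$ in size. As $\alpha\le\frac14$, the basis functions at these levels are $O(n^{1/8})$. The last condition therefore fails with probability $O(ne^{-c_1n^{1/4}})$, for some $c_1>0$, again by Hoeffding's inequality. This gives the bound on $\P_f(E_k^c)$.

Part (i) follows once $k\ge2C$, since $T_{j,J}\le\norm{\tilde f_j-f}_2^2$. For (ii), the level $J$ defining $Z_j(t)$ has $2^{-2Jt}\le2^{J/2}/n$. Hence
\[\norm{\tilde f_j-f}_2^2=T_{j,J}+\norm{f-P_Jf}_2^2\le2U_{j,J}+(2Ck^2+C_0^2M^2)2^{J/2}/n,\]
which is at most $Z_j(t)^2$ for large $k$.

For (iii), the pair $(s,M)$ is plausible on $E_k$, so the first claim follows from (i) and \eqref{eq:basic}. Let $(s',M')$ be any plausible pair, with associated density $f'$. At levels $l\le\alpha k$, we have $2^{-l(s+1/2)}\ge n^{-1/8}$, so for large $k$ the coefficients of $f$ and $f'$ differ by at most
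\[2n^{-1/4}\le\tfrac12\varepsilon M2^{-l(s+1/2)}.\]
At any such level where $f'$ has a large coefficient, in the sense of \eqref{eq:large}, we deduce
\begin{equation}
\label{eq:compare}
\varepsilon M'2^{-ls'}\le2M2^{-ls}.
\end{equation}
Where $f$ has one, we likewise deduce $\varepsilon M2^{-ls}\le2M'2^{-ls'}$. Levels of both kinds occur in $[j_0,\rho j_0]$, so $M'\asymp M$. Next apply \eqref{eq:compare} at a level between $\lfloor\alpha k/\rho\rfloor$ and $\alpha k$. This gives $s-s'\lesssim1/k$, so $M'2^{-js'}\lesssim M2^{-js}$ for all $j\le k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:adapt} and~\ref{thm:self-similar}]
Let $b\in[\frac32,2]$ be the loss of the decoy. For a state $(q,\sigma)$, write
\[\Delta\coloneqq\norm{q-f}_1,\qquad\Phi\coloneqq(1-\sigma)\Delta+\sigma b,\]
and let $\Delta_j\coloneqq\norm{q_j-f}_1$. As $\Delta\le1$ and $\sigma\le\frac12$,
\begin{equation}
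\label{eq:potential}
\Delta+\sigma/2\le\Phi\le\Delta+2\sigma,\qquad b-\Phi\ge\tfrac14.
\end{equation}
If $\Phi_k$ is the value at the end of stage $k$, the corresponding risk is
\[\bar R_k=b-(1-2^{-k})\E_f[b-\Phi_k].\]

(i) Let $f\in C^{\smin}(M)$, and let $k$ be large. On $E_k$, we have $\Delta_j\le G_j$, so the triangle inequality gives
\[\Delta_j-\Delta\le\min(D,\,2G_j-D).\]
By \eqref{eq:accept} and \eqref{eq:potential}, no replacement in stage $k$ can then increase $\Phi$. Hence $\E_f\Phi_k\le\E_f\Phi_{k-1}+2\P_f(E_k^c)$, and
\[\bar R_{k-1}-\bar R_k\ge2^{-k}\E_f[b-\Phi_{k-1}]-2\P_f(E_k^c)\ge2^{-k-2}-2e^{-k^2/9}\ge0.\]
This holds for all $k$ beyond a threshold depending on $M$. We choose $k_0$ to exceed the threshold for $M_0$.

(ii) Let $f$ lie in $C^s(M)$ or $C_0^s(M)$, according to the theorem. Constants may now depend on $s$ and $M$. Fix a large stage $k$, with $n=2^k$, and set
\[j\coloneqq\lceil k/(2s+1)\rceil,\qquad W\coloneqq\norm{\tilde f_j-f}_2+r_n(s).\]
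By \eqref{eq:basic}, $\Delta_j\le W$, and $\E_fW^2\lesssim r_n(s)^2$. Since $\bar R_k\le\E_f\Phi_k+2/n$, it suffices to show that $\Phi_k\lesssim W$ outside an event of probability $O(r_n(s))$.

We work on $E_k$. By Lemma~\ref{lem:radii}(i), $Z_{j,j}\lesssim W$, and $Z_j(t)\lesssim W+k^{3/2}r_n(2t)$. Using either $2s^*>\smax$, or Lemma~\ref{lem:radii}(iii), we obtain
\begin{equation}
\label{eq:sizes}
\sigma_j\lesssim W,\qquad G_j\lesssim W+k^{3/2}r_n(2\smin).
\end{equation}
As $\Phi$ does not increase during the stage, we need only bound it just after candidate $j$ is considered. If the candidate is accepted, then $\Phi\le\Delta_j+2\sigma_j\lesssim W$. If $\sigma_j>\frac12$, then $\Phi\le2\lesssim W$. Otherwise, the current state $(q,\sigma)$ is kept, and satisfies both
\begin{align}
\sigma/2+D&<2G_j+2\sigma_j,\label{eq:reject-one}\\
\sigma/2&<D+2\sigma_j.\label{eq:reject-two}
\end{align}

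If $s<2\smin$, then $G_j\lesssim W$, and \eqref{eq:reject-one} gives $\Phi\le\Delta_j+D+2\sigma\lesssim W$.

Suppose instead $s\ge2\smin$. We may assume $W\le r_n(s)^{1/2}$, as this fails with probability $O(r_n(s))$. Then \eqref{eq:sizes} and \eqref{eq:reject-one} give $\sigma\le n^{-\gamma}$, for a constant $\gamma>0$. A state accepted at stage $k'$ has $\sigma\ge2^{-k'/2}$, so the current state was accepted at a stage $k'\in[2\gamma k,k]$.

Outside an event of probability $o(1/n)$, the events $E_{k'}$ hold at all of these stages. The optimistic radii at these stages are then valid, by Lemma~\ref{lem:radii}(ii) with $t=s^*<s$, or by Lemma~\ref{lem:radii}(iii). Thus $\Delta\le\sigma/4$. Inserting $D\le\Delta+\Delta_j$ in \eqref{eq:reject-two}, we find $\sigma<4\Delta_j+8\sigma_j$. Therefore $\Phi\le\frac94\sigma\lesssim W$.
\end{proof}

\section{Negative results}
\label{app:negative}

We first show that a step density can be imitated by one whose values are spread out in any way preserving their means. The proof is a birthday argument, of the kind used by \citet{CDSS14} and \citet{BKM19}.

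\begin{lemma}
\label{lem:deceive}
Let $g\in\F$ be constant on each of finitely many intervals $A_i$ partitioning $[0,1]$. Let $\mu_i$ be finitely supported laws on $I$, with means $g|_{A_i}$. For any bounded statistic $T$ of $n$ observations, and $\delta>0$, there is a step density $f\in\F$ such that $\E_fT\le\E_gT+\delta$, and the value of $f$ at a uniform point of $A_i$ has law $\mu_i$.
\end{lemma}

\begin{proof}
Divide each $A_i$ into $N$ equal cells. In each cell, place a step function whose values have law $\mu_i$, and rotate it cyclically by an independent uniform amount. Every realisation of the resulting function $F$ is a step density of the required form. Moreover, $\E F(x)=g(x)$, and the values in distinct cells are independent.

The mixture density $\E\prod_{l=1}^nF(x_l)$ thus equals $\prod_{l=1}^ng(x_l)$ whenever the $x_l$ lie in distinct cells. Under $\P_g$, this fails with probability at most $n^2/N$. Hence $\E[\E_FT]\to\E_gT$ as $N\to\infty$, and for large $N$, some realisation satisfies the claim.
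\end{proof}

We now apply the lemma twice. To pass from one pair of sample sizes to infinitely many, we use the fact that a deception survives all sufficiently small later perturbations, as in \citet[Theorem 3.5]{Bull11}. In this proof it is convenient to express the iteration by Baire category, as is done for testing problems by \citet{DP94} and \citet{BSGM26}. Define
\[\mathcal U(k,c)\coloneqq\{f\in\F:R_m(f)>cR_n(f)\text{ for some }m>n\ge k\}.\]
These sets are open in $L^1$, since by Lemma~\ref{lem:loss},
\[\abs{R_n(f)-R_n(f')}\le\omega(\norm{f-f'}_1)+n\norm{f-f'}_1\sup L.\]

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\kappa>1$. It suffices to show that $\mathcal U(k,c)$ is dense for each $k$ and $c\in[1,\kappa)$, as we may then intersect over $k$, and a sequence $c\uparrow\kappa$.

Choose a martingale with $\E\,\ell(Y_1,Y_2)>c\,\E\,\ell(Y_0,Y_2)$. Let $g_0\in\F$ be a step density which equals $Y_0$ on some interval $A$. Such densities are dense in $\F$: we may approximate by a step density with values in the interior of $I$, reset it on a short interval, and add a small constant elsewhere. Choose $\delta>0$ so that
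\begin{equation}
\label{eq:gap}
\abs A\,\E\,\ell(Y_1,Y_2)-\omega(4\delta)>c\big(\abs A\,\E\,\ell(Y_0,Y_2)+\omega(4\delta)\big).
\end{equation}

By consistency and Lemma~\ref{lem:loss}, there is an $n\ge k$ with $\E_{g_0}\norm{\fh_n-g_0}_1\le\delta$. Lemma~\ref{lem:deceive} gives a step density $g_1$, equal to $g_0$ outside $A$, and distributed on $A$ as $Y_1$, for which
\[\E_{g_1}\norm{\fh_n-g_0}_1\le2\delta.\]
By consistency at $g_1$, there is an $m>n$ with $\E_{g_1}\norm{\fh_m-g_1}_1\le\delta$. Apply the lemma again, now to $g_1$ and $m$ observations, using the conditional laws of $Y_2$ given $Y_1$. We obtain a step density $g_2$, equal to $g_0$ outside $A$, such that $(g_1,g_2)$ is distributed on $A$ as $(Y_1,Y_2)$, and
\[\E_{g_2}\big[\norm{\fh_n-g_0}_1+\norm{\fh_m-g_1}_1\big]\le4\delta.\]
It follows that
\[R_n(g_2)\le L(g_0,g_2)+\omega(4\delta),\qquad R_m(g_2)\ge L(g_1,g_2)-\omega(4\delta).\]
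Since $L(g_i,g_2)=\abs A\,\E\,\ell(Y_i,Y_2)$, \eqref{eq:gap} shows that $g_2\in\mathcal U(k,c)$. Also $\norm{g_2-g_0}_1=\abs A\,\E\abs{Y_2-Y_0}$, which we can make arbitrarily small by shrinking $A$. This proves the first claim.

Now let $\ell(u,v)=\abs{u-v}^p$, and let $g\in\F$ be continuous, with values in the interior of $I$. Such $g$ are uniformly dense among the continuous members of $\F$. Given a small $\eta>0$, take $g_0=\Pi_lg$ with $\norm{g_0-g}_\infty\le\eta$. Translating and rescaling the martingale does not change its ratio, so we may assume $Y_0$ is a value of $g_0$, and $\abs{Y_2-Y_0}\le\eta$. The above then gives $g_2\in\mathcal U(k,c)$ with $\norm{g_2-g}_\infty\le2\eta$. Adding to $g$ a fine periodic mollification of $g_2-g$, we obtain a continuous density in the open set $\mathcal U(k,c)$, uniformly within $2\eta$ of $g$.
\end{proof}

For Theorem~\ref{thm:no-adapt}, the perturbations must be smooth, and we need a quantitative form of Lemma~\ref{lem:deceive}. We use the mixture method of \citet{Ingster87}. As we must transfer expectations which are themselves small, we will bound all moments of the likelihood ratio.

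\begin{lemma}
\label{lem:mixture}
Let $g\in\G$, and $F\coloneqq g+\sum_{i=0}^{N-1}\zeta_i$, for independent random functions $\zeta_i$ supported on $[i/N,(i+1)/N]$. Suppose $\int\zeta_i=0$, $\E\zeta_i(x)=0$, and $\norm{\zeta_i}_\infty\le a\le\frac12$. For any integer $p\ge2$, and statistic $T\in[0,1]$ of $n$ observations, some realisation $f$ of $F$ satisfies
\[\E_fT\le\exp(C_pn^2a^4/N)\,(\E_gT)^{1-1/p},\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the likelihood ratio of the mixture with respect to $\P_g$. Taking independent copies $\zeta_{i,1},\dots,\zeta_{i,p}$ of each $\zeta_i$, we have
\[\E_g\Lambda^p=\E\Big(1+\sum_iV_i\Big)^n,\qquad V_i\coloneqq\int g\,\Big(\prod_{l=1}^p(1+\zeta_{i,l}/g)-1\Big).\]
The $V_i$ are independent and centred, and $1+\sum_iV_i\ge0$. On expanding the product, the linear terms integrate to zero, so $\abs{V_i}\le C'_pa^2/N$. By Hoeffding's lemma,
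\[\E_g\Lambda^p\le\prod_i\E e^{nV_i}\le\exp\big((C'_p)^2n^2a^4/N\big).\]
H\"older's inequality now bounds $\E[\E_FT]=\E_g[\Lambda T]$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-adapt}]
Let $\mathcal S$ be the set of infinitely differentiable densities with values in $(\frac12,\frac32)$. We claim that, for any $g\in\mathcal S$, $k$, and $c<2$, there are members of $\mathcal S\cap\mathcal U(k,c)$ arbitrarily close to $g$ in $C^{\smin}$ norm.

Given the claim, set $f_0\coloneqq1$, and inductively choose $f_i\in\mathcal S\cap\mathcal U(i,2-1/i)$. Let $\delta_i>0$ be such that all densities within $\delta_i$ of $f_i$, in $C^{\smin}$ norm, lie in $\mathcal U(i,2-1/i)$, and let $\delta_0>0$ be arbitrary. We require
\[\norm{f_i-f_{i-1}}_{C^{\smin}}\le2^{-i}\min_{l<i}\delta_l.\]
The $f_i$ then converge to a density $f\in C^{\smin}$ which is within $\delta_i$ of each $f_i$, proving the theorem.

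To prove the claim, choose $t$ with $2\smin<t<\smax/2$. The closure of $\mathcal S$ in $C^t$ norm is complete, and is covered by its closed subsets
\[\mathcal A_i\coloneqq\{f:R_n(f)\le i\,r_n(t)\text{ for all }n\},\qquad i\in\mathbb N.\]
By Baire's theorem, the union of their interiors is dense. After moving $g$ slightly within $\mathcal S$, we may therefore assume it lies in the interior of some $\mathcal A_{i_0}$.

Choose exponents satisfying
\[2/\smax<2\theta_1<\lambda_1<1/t,\qquad2/t<2\theta_2<\lambda_2<1/\smin.\]
We let $a\to0$, and set
\[n\coloneqq\lceil a^{-2-\theta_1}\rceil,\quad m\coloneqq\lceil a^{-2-\theta_2}\rceil,\quad N_1\coloneqq\lceil a^{-\lambda_1}\rceil,\quad N_2\coloneqq\lceil a^{-\lambda_2}\rceil.\]
Call a quantity \emph{negligible} if it is $O(a^{1+\eta})$ for some $\eta>0$. Then $r_n(\smax)$ and $r_m(t)$ are negligible, while
\[n^2a^4/N_1\to0,\qquad m^2a^4/N_2\to0,\qquad N_1/N_2\to0.\]
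Taking $p$ large, Lemma~\ref{lem:mixture} thus preserves negligibility, for perturbations of size $O(a)$, with either of the pairs $(n,N_1)$ and $(m,N_2)$. We also note that, by the vanishing moments and Taylor's theorem,
\begin{equation}
\label{eq:holder}
\norm h_{C^s}\lesssim aN^s\quad\text{whenever}\quad\norm h_\infty\lesssim a,\ \ \norm{h^{(d)}}_\infty\lesssim aN^d,\ \ s\le\smax.
\end{equation}

For the first deception, take a smooth function $\psi$, supported in $(0,1)$, with $\int\psi=0$ and $\norm\psi_1=1$. Set
\[g_1\coloneqq g+h,\qquad h(x)\coloneqq a\sum_{i=0}^{N_1-1}\pm\psi(N_1x-i).\]
As $R_n(g)=O(r_n(\smax))$, Lemma~\ref{lem:mixture}, applied to independent random signs, gives a choice of signs for which $\E_{g_1}\norm{\fh_n-g}_1$ is negligible. By \eqref{eq:holder}, $\norm h_{C^t}\to0$. Hence $g_1\in\mathcal A_{i_0}$ for small $a$, and $\E_{g_1}\norm{\fh_m-g_1}_1$ is negligible too.

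For the second, take an integer $K$, and a smooth function $0\le\varphi\le1$ supported in $(0,1)$. With $\iota$ uniform on $\{0,\dots,K-1\}$, define the random function
\[\xi(x)\coloneqq K\varphi(Kx-\iota)-\sum_{l=0}^{K-1}\varphi(Kx-l).\]
Then $\E\xi(x)=0$, $\int\xi=0$, and $\xi\ge-1$. In particular, on $[0,1]$,
\[\norm{1+\xi}_1=1,\qquad\norm\xi_1=2(1-1/K)\int\varphi\eqqcolon c'.\]
We fix $K$ and $\varphi$ so that $c'>c$. For independent copies $\xi_i$ of $\xi$, consider
\[g_2(x)\coloneqq g_1(x)+\sum_{i=0}^{N_2-1}h(i/N_2)\,\xi_i(N_2x-i).\]
Apply Lemma~\ref{lem:mixture} to $g_1$, with $m$ observations, and the statistic
\[T\coloneqq\tfrac14\big(\norm{\fh_n-g}_1+\norm{\fh_m-g_1}_1\big).\]
We obtain a realisation $g_2$ for which $\E_{g_2}T$ is negligible.

Now $\norm h_1=a$, and on each cell of length $1/N_2$, the function $h$ varies by $O(aN_1/N_2)=o(a)$. Therefore
\[\norm{g_2-g}_1=a+o(a),\qquad\norm{g_2-g_1}_1=c'a+o(a).\]
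By the triangle inequality,
\[R_n(g_2)\le a+o(a),\qquad R_m(g_2)\ge c'a-o(a).\]
For small $a$, we have $m>n\ge k$, so $g_2\in\mathcal S\cap\mathcal U(k,c)$. Finally, \eqref{eq:holder} gives $\norm{g_2-g}_{C^{\smin}}\lesssim aN_2^{\smin}\to0$, which proves the claim.
\end{proof}

\end{document}
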